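\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={6in,8.8in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wr}{\mathscr W}
\newcommand{\Dom}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the eigenvalues of Whittaker operators:\\ A proof by the Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Derezi\'nski, Faupin, Nguyen and Richard on the eigenvalues of radial Coulomb Hamiltonians with complex coupling constants and arbitrary boundary conditions. A weighted Mellin transform of an eigenfunction obeys a first order difference equation, and Liouville's theorem identifies it with a quotient of Gamma functions. All nine eigenvalue conditions are read off from the poles of this quotient. No property of Whittaker or Bessel functions is used. We also obtain the resolvents and the holomorphy of the operator families, and we correct one constant and one singular set in the original statements.
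\end{abstract}

\tableofcontents

\section{Introduction}

We consider closed operators on $L^2(\R_+)$ which act as
\begin{equation}\label{L}
L_{\beta,m^2}:=-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}-\frac\beta x,
\qquad \beta,m\in\C,\quad |\Re m|<1.
\end{equation}
They are known as \emph{Whittaker operators}. In this range of $m$ a boundary condition has to be imposed at $0$.

Let us recall what is known. The case $\beta=0$ was analyzed in \cite{BDG,DR1}, and the so-called pure boundary conditions for general $\beta$ in \cite{DR2}. Derezi\'nski, Faupin, Nguyen and Richard \cite{DFNR} then arranged all boundary conditions in three families, with $\kappa,\nu\in\C\cup\{\infty\}$:
\begin{align*}
&H_{\beta,m,\kappa}, &&\text{with behavior }\ x^{\frac12+m}\big(1-\tfrac{\beta x}{1+2m}\big)+\kappa\, x^{\frac12-m}\big(1-\tfrac{\beta x}{1-2m}\big),\quad m\notin\{0,\pm\tfrac12\},\\
&H^\nu_{\beta,\frac12}, &&\text{with behavior }\ 1-\beta x\ln x+\nu x,\\
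&H^\nu_{\beta,0}, &&\text{with behavior }\ x^{\frac12}(\ln x+\nu).
\end{align*}
Their main spectral theorem \cite[Thm.~3.1]{DFNR} lists the eigenvalues of these operators, including those lying in $[0,\infty[$.

The proof in \cite{DFNR} treats $\lambda\notin[0,\infty[$, $\lambda>0$ and $\lambda=0$ with three different kinds of special functions, and expands each of them separately for the three families. It rests on their asymptotics at infinity, on the connection formulas between $0$ and $\infty$, and on the logarithmic limits of these formulas. The Laguerre and doubly degenerate parameters, at which the usual bases of solutions collapse, need a further discussion and a further special function.

Here all of this is replaced by one identity. We show directly from the equation that a square integrable solution of $(L_{\beta,m^2}+k^2)v=0$ satisfies, up to a constant factor,
\begin{equation}\label{intro}
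\int_0^\infty x^{z-\frac32}\e^{-kx}v(x)\dd x
=\Gamma(z+m)\Gamma(z-m)\,\frac{(2k)^{-z}}{\Gamma\big(\frac12+z-\frac\beta{2k}\big)},
\end{equation}
where the last fraction is replaced by $(-\beta)^{-z}$ if $k=0$. Such a solution exists exactly when the right side is square integrable on the line $\Re z=1$, and the poles give its boundary condition. The logarithmic cases correspond to double poles. The Laguerre and doubly degenerate cases correspond to zeros of $1/\Gamma$ and need no attention. The asymptotics of solutions at infinity are never determined. Beyond elementary facts on linear differential equations and holomorphic functions, we use only Stirling's formula and Plancherel's theorem.

The tools have a long history. For the Whittaker function, \eqref{intro} is a tabulated integral \cite[7.621.11]{GR}, closely related to the contour integrals of Mellin and Barnes \cite[\S16.4]{WW}. The way we single out a solution of the difference equation is Wielandt's argument for the Gamma function \cite{Re}. Describing closed extensions by poles of Mellin transforms is standard for operators of Fuchs type \cite{GiM,Le}. Our contribution is to combine these ideas so that they start from the bare assumption $v\in L^2$ and decide the whole eigenvalue problem. Treatments of self-adjoint cases, such as \cite{BGTV,DST,GaM}, go through confluent functions. So does the more recent work \cite{DL}, which leaves mixed boundary conditions to \cite{DFNR}. The perturbation theory of \cite{DF} allows a Coulomb singularity at $0$, but assumes integrability at infinity.

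Section \ref{sec2} defines the operators. Section \ref{sec31} contains the theorem and its proof. In Sections \ref{sec32} and \ref{sec33} we deduce the resolvents and the holomorphy of the three families. Two statements of \cite{DFNR} need a correction, see Remarks \ref{rem1} and \ref{rem2}. All references to that paper concern its arXiv version of January 2020.

\section{The Whittaker operator}\label{sec2}

The material of this section is standard, see \cite{DG,DFNR}. We include proofs so that nothing has to be imported from these papers.

\subsection{Notations}

Let $\R_+=]0,\infty[$, $\N=\{0,1,\dots\}$ and $\Pi=\{m\in\C\mid|\Re m|<1\}$. We call $m\in\Pi$ \emph{generic} if $m\notin\{0,\pm\frac12\}$. Since \eqref{L} is even in $m$, the value $-\frac12$ is represented by $\frac12$. Powers and logarithms are taken with $\arg\in]-\pi,\pi]$. We put $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$.

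We abbreviate $L=L_{\beta,m^2}=-\partial_x^2+V$ and $\langle f|g\rangle=\int_0^\infty fg\dd x$. The Wronskian $\Wr(f,g;x)=f(x)g'(x)-f'(x)g(x)$ satisfies
\begin{equation}\label{lag}
\partial_x\Wr(f,g;x)=g\,Lf-f\,Lg.
\end{equation}

\subsection{Solutions near zero}

Inserting a power series in the equation $Lf=0$ gives the solution
\[
j_{\beta,m}(x):=\sum_{n=0}^\infty\frac{(-\beta)^n\,x^{\frac12+m+n}}{n!\,(1+2m)\cdots(n+2m)},\qquad m\ne-\tfrac12 .
\]
Term by term, $(1-2m)j_{\beta,-m}\to-\beta j_{\beta,\frac12}$ as $m\to\frac12$. Hence the solutions
\begin{equation}\label{ym}
\frac{j_{\beta,m}-j_{\beta,-m}}{2m}\qquad\text{and}\qquad j_{\beta,-m}+\frac{\beta}{1-2m}\,j_{\beta,m}
\end{equation}
extend holomorphically to $m=0$ and to $m=\frac12$ respectively. Their values there are denoted by $y_{\beta,0}$ and $y_{\beta,\frac12}$. As $x\to0$,
\begin{equation}\label{exp}
\begin{split}
j_{\beta,m}(x)&=x^{\frac12+m}\big(1-\tfrac{\beta}{1+2m}x+O(x^2)\big),\\
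y_{\beta,\frac12}(x)&=1-\beta x\ln x+O(x^2|\ln x|),\\
y_{\beta,0}(x)&=x^{\frac12}\ln x+O(x^{\frac32}|\ln x|).
\end{split}
\end{equation}
These expansions characterize the three solutions, which therefore agree with those of \cite{DFNR}. We fix the following basis $u_1,u_2$ of solutions of $Lf=0$, with Wronskian $w=\Wr(u_1,u_2)$:
\[
\begin{array}{c|ccc}
 & u_1 & u_2 & w\\ \hline
m\text{ generic} & j_{\beta,m} & j_{\beta,-m} & -2m\\
m=\frac12 & j_{\beta,\frac12} & y_{\beta,\frac12} & -1\\
m=0 & j_{\beta,0} & y_{\beta,0} & 1
\end{array}
\]
For other energies a rough bound is enough.

\begin{lemma}\label{rough}
Let $k\in\C$ and $|\Re m|<\rho<1$. Every solution of $(L+k^2)f=0$ satisfies
\[
|f(x)|\le C\big(|f(1)|+|f'(1)|\big)x^{\frac12-\rho},\qquad 0<x\le1,
\]
with $C$ locally uniform in $(\beta,m)$. In particular $f$ is square integrable near $0$.
\end{lemma}

\begin{proof}
The function $h(t)=\e^{t/2}f(\e^{-t})$ solves $h''-m^2h=(k^2\e^{-2t}-\beta\e^{-t})h$. For $t\ge0$ the coefficient on the right is integrable, while $\cosh(mt)$ and $\sinh(mt)/m$ are $O(\e^{\rho t})$. Use variation of constants and apply Gronwall's inequality to $\e^{-\rho t}|h(t)|$.
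\end{proof}

\subsection{Maximal and minimal operators}

The operator $L^{\max}$ acts as $L$ on $\{f\in L^2(\R_+)\mid Lf\in L^2(\R_+)\}$, and $L^{\min}$ is the closure of its restriction to $C_{\rm c}^\infty(\R_+)$. By $\zeta$ we denote a function in $C_{\rm c}^\infty([0,\infty[)$ equal to $1$ near $0$. If $\zeta f\in\Dom(L^{\min})$ for some such $\zeta$, one says that $f\in\Dom(L^{\min})$ \emph{around $0$}.

Suppose that $f$ and $Lf$ are square integrable on bounded intervals, and set
\[
a(f;x):=w^{-1}\Wr(f,u_2;x),\qquad b(f;x):=w^{-1}\Wr(u_1,f;x).
\]
These are the coordinates of $(f,f')$ in the basis $(u_1,u_1')$, $(u_2,u_2')$. By \eqref{lag} their derivatives are $u_2Lf/w$ and $-u_1Lf/w$, which are integrable near $0$. So they have limits $a(f)$ and $b(f)$ at $0$, the \emph{boundary values} of $f$. Like $f(1)$ and $f'(1)$, these are continuous functionals on $\Dom(L^{\max})$ with its graph norm.

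\begin{lemma}\label{bv}
If $f\in\Dom(L^{\max})$, then
\begin{equation}\label{fexp}
f=a(f)u_1+b(f)u_2+O(x^{\frac32}|\ln x|),\qquad x\to0.
\end{equation}
Moreover, $f-au_1-bu_2\in\Dom(L^{\min})$ around $0$ if and only if $(a,b)=(a(f),b(f))$.
\end{lemma}

\begin{proof}
Integrating the two derivatives we get $f=a(f)u_1+b(f)u_2+GLf$, where
\[
Gh(x):=\frac1w\int_0^x\big(u_1(x)u_2(y)-u_2(x)u_1(y)\big)h(y)\dd y.
\]
The Cauchy--Schwarz inequality and \eqref{exp} give \eqref{fexp}. The map $h\mapsto\zeta Gh$ is bounded from $L^2$ to $\Dom(L^{\max})$ and preserves $C_{\rm c}^\infty(\R_+)$. Its range thus lies in $\Dom(L^{\min})$, which proves the ``if'' part. Conversely, the boundary values vanish on $\Dom(L^{\min})$ by continuity.
\end{proof}

By Lemma \ref{rough}, any two solutions $f,g$ of $(L+k^2)f=0$ have boundary values. Evaluating their constant Wronskian at $0$ we find
\begin{equation}\label{wr}
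\Wr(f,g)=w\big(a(f)b(g)-b(f)a(g)\big).
\end{equation}
Hence $f\mapsto(a(f),b(f))$ maps the space of solutions bijectively onto $\C^2$.

\subsection{Families of Whittaker operators}

Let $\phi=pu_1+qu_2\neq0$. We denote by $H_\phi$ the restriction of $L^{\max}$ to the functions $f$ such that $f-c\phi\in\Dom(L^{\min})$ around $0$ for some $c\in\C$. By Lemma \ref{bv}, $\Dom(H_\phi)$ is the kernel of the continuous functional
\begin{equation}\label{ell}
\ell(f):=\lim_{x\to0}\Wr(\phi,f;x)=w\big(p\,b(f)-q\,a(f)\big).
\end{equation}
The operators of \cite{DFNR} are
\[
H_{\beta,m,\kappa}:=H_\phi\quad(m\text{ generic},\ \kappa=q/p),\qquad
H^\nu_{\beta,m}:=H_\phi\quad(m\in\{0,\tfrac12\},\ \nu=p/q),
\]
with quotients taken in $\C\cup\{\infty\}$. As there, we complete the first family by $H_{\beta,0,\kappa}:=H^\infty_{\beta,0}$ and $H_{\beta,\pm\frac12,\kappa}:=H^\infty_{\beta,\frac12}$. Clearly $H_{\beta,m,\kappa}=H_{\beta,-m,1/\kappa}$.

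\section{Spectral theory}

\subsection{Point spectrum}\label{sec31}

Given $\beta\in\C$, we call $k$ \emph{admissible} in the following three cases:
\begin{enumerate}
\item[(i)] $\Re k>0$;
\item[(ii)] $k=\mp\ii\mu$ with $0<\mu<\pm\Im\beta$;
\item[(iii)] $k=0$ and $\beta\notin[0,\infty[$.
\end{enumerate}
For $k\ne0$ we write $\delta:=\frac\beta{2k}$. At their poles, $\Gamma$ and $\psi$ are given the value $\infty$.

\begin{theorem}\label{main}
Let $\beta\in\C$ and $\kappa,\nu\in\C\cup\{\infty\}$. A number $\lambda\in\C$ is an eigenvalue of one of the operators below if and only if $\lambda=-k^2$ for an admissible $k$ which satisfies the corresponding condition.
\begin{enumerate}
\item For $H_{\beta,m,\kappa}$ with $m$ generic,
\[
\kappa=\frac{\Gamma(2m)}{\Gamma(-2m)}\times
\begin{cases}(2k)^{-2m}\,\dfrac{\Gamma(\frac12-m-\delta)}{\Gamma(\frac12+m-\delta)},&k\ne0,\\[2ex]
(-\beta)^{-2m},&k=0.\end{cases}
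\]
\item For $H^\nu_{\beta,\frac12}$,
\[
\nu=\begin{cases}-k-\beta\big(\psi(1-\delta)+\ln(2k)+2\gamma-1\big),&k\ne0,\\
-\beta\big(\ln(-\beta)+2\gamma-1\big),&k=0.\end{cases}
\]
\item For $H^\nu_{\beta,0}$,
\[
\nu=\begin{cases}\psi(\frac12-\delta)+\ln(2k)+2\gamma,&k\ne0,\\
\ln(-\beta)+2\gamma,&k=0.\end{cases}
\]
\end{enumerate}
All eigenspaces are one-dimensional.
\end{theorem}

Every $\lambda\in\C$ can be written as $-k^2$ with
\begin{equation}\label{sign}
\Re k\ge0,\qquad\text{and}\quad\Re\delta\le0\ \text{ if }\ k\in\ii\R\setminus\{0\},
\end{equation}
because $\delta$ is odd in $k$. For $k=\mp\ii\mu$ we have $\Re\delta=\mp\frac{\Im\beta}{2\mu}$, so that (ii) means $\Re\delta<-\frac12$. In particular every admissible $k$ satisfies \eqref{sign}.

For $(\beta,k)\ne(0,0)$ define
\[
E(z):=\begin{cases}(2k)^{-z}/\Gamma(\frac12+z-\delta),&k\neq0,\\(-\beta)^{-z},&k=0,\end{cases}
\qquad F(z):=\Gamma(z+m)\Gamma(z-m)E(z).
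\]
The function $E$ is entire and $E(z)=\big((2z+1)k-\beta\big)E(z+1)$. Therefore
\begin{equation}\label{rec}
(z^2-m^2)F(z)=\big((2z+1)k-\beta\big)F(z+1).
\end{equation}
Stirling's formula states that $|\Gamma(s+\ii t)|\sim\sqrt{2\pi}\,|t|^{s-\frac12}\e^{-\pi|t|/2}$ as $t\to\pm\infty$, locally uniformly in $s\in\R$. It gives, for large $|t|$, the two-sided bounds
\begin{equation}\label{stir}
|F(s+\ii t)|\asymp\begin{cases}|t|^{s-1+\Re\delta}\,\e^{-\frac\pi2|t|+t\arg k},&k\ne0,\\
|t|^{2s-1}\,\e^{-\pi|t|+t\arg(-\beta)},&k=0.\end{cases}
\end{equation}
Taking $s=1$ we see that, under \eqref{sign},
\begin{equation}\label{adm}
k\text{ is admissible}\quad\Longleftrightarrow\quad\int_\R|F(1+\ii t)|^2\dd t<\infty.
\end{equation}

\begin{proposition}\label{key}
Assume \eqref{sign}. The equation $(L+k^2)f=0$ has a nonzero solution in $L^2(\R_+)$ if and only if $k$ is admissible. In that case all such solutions are multiples of a single one, $v$, for which
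\[
\int_0^\infty x^{z-\frac32}\e^{-kx}v(x)\dd x=F(z),\qquad|\Re m|<\Re z<1.
\]
\end{proposition}

\begin{proof}
Let $f\in L^2(\R_+)$ be a solution, with boundary values $a,b$. Set $g:=\e^{-kx}f$ and
\[
M:=M_0+M_\infty,\qquad M_0(z):=\int_0^1x^{z-\frac32}g\dd x,\qquad M_\infty(z):=\int_1^\infty x^{z-\frac32}g\dd x.
\]
Let $\Omega$ be the half-plane $\Re z>-1$ if $\Re k>0$, and the strip $|\Re z|<1$ if $\Re k=0$.

\medskip\noindent\emph{Step 1: the poles of $M$.}
By the Cauchy--Schwarz inequality $M_\infty$ is holomorphic for $\Re z<1$, and entire if $\Re k>0$. By \eqref{exp} and \eqref{fexp}, up to $O(x^{\frac32}|\ln x|)$ the function $g$ equals
\[
ax^{\frac12+m}+a_1x^{\frac32+m}+bx^{\frac12-m}+b_1x^{\frac32-m},\qquad
b+(a-kb)x-\beta b\,x\ln x,\qquad
ax^{\frac12}+bx^{\frac12}\ln x
\]
for $m$ generic, $m=\frac12$ and $m=0$ respectively, with some constants $a_1,b_1$. The remainder contributes to $M_0$ an integral which converges for $\Re z>-1$, and the other terms can be integrated explicitly. Thus $M_0$ continues from $\Re z>|\Re m|$ to $\Re z>-1$, and on $\Omega$
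\begin{equation}\label{poles}
M(z)=N(z)+\begin{cases}
\dfrac a{z+m}+\dfrac{a_1}{z+m+1}+\dfrac b{z-m}+\dfrac{b_1}{z-m+1},&m\text{ generic},\\[2ex]
\dfrac b{z-\frac12}+\dfrac{a-kb}{z+\frac12}+\dfrac{\beta b}{(z+\frac12)^2},&m=\frac12,\\[2ex]
\dfrac az-\dfrac b{z^2},&m=0.\end{cases}
\end{equation}
Here $N$ is holomorphic, and bounded on every strip $s_1\le\Re z\le s_2$ contained in $\Omega$. In particular $M(z)/\big(\Gamma(z+m)\Gamma(z-m)\big)$ is holomorphic on $\Omega$. Plancherel's theorem in the variable $\ln x$ gives
\begin{equation}\label{planch}
\int_\R|M(s+\ii t)|^2\dd t=2\pi\int_0^\infty x^{2s-2}|g(x)|^2\dd x,\qquad|\Re m|<s<1,
\end{equation}
so $M$ determines $f$.

\medskip\noindent\emph{Step 2: the difference equation.}
For $\chi_z(x):=x^{\frac12+z}\e^{-kx}$ one computes
\begin{equation}\label{chi}
-(L+k^2)\chi_z=\Big((z^2-m^2)x^{z-\frac32}-\big((2z+1)k-\beta\big)x^{z-\frac12}\Big)\e^{-kx}.
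\end{equation}
By \eqref{lag}, the product of \eqref{chi} with $f$ is $\partial_x\Wr(f,\chi_z;x)$. Integrating $f''=(V+k^2)f$ from $1$ and using $f\in L^2$, we see that $f$ and $f'$ are bounded by powers of $x$ at both ends. So this Wronskian vanishes at $0$ for large $\Re z$, and at $\infty$ for large $-\Re z$. For such $z$ we obtain, respectively,
\begin{align*}
(z^2-m^2)M_0(z)-\big((2z+1)k-\beta\big)M_0(z+1)&=\Wr(f,\chi_z;1),\\
(z^2-m^2)M_\infty(z)-\big((2z+1)k-\beta\big)M_\infty(z+1)&=-\Wr(f,\chi_z;1).
\end{align*}
Continue both identities analytically and add them. Then $M$ satisfies \eqref{rec} whenever $z,z+1\in\Omega$. If $\beta=k=0$, this forces $M=0$ and $f=0$, as claimed. From now on $(\beta,k)\neq(0,0)$.

\medskip\noindent\emph{Step 3: $M$ is a multiple of $F$.}
By Step 2, $P:=M/F$ extends to a meromorphic function on $\C$ of period $1$. By Step 1, its poles in $\Omega$ are zeros of $E$. These zeros form the set $\delta-\frac12-\N$ if $k\ne0$, and there are none if $k=0$. Now $\Omega$ contains a closed vertical strip of width $1$ which avoids them. If $\Re k>0$, take it far to the right. If $\Re k=0$, take $-\frac14\le\Re z\le\frac34$ and use \eqref{sign}. Hence $P$ is entire.

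By \eqref{stir} and \eqref{poles}, $P$ grows at most exponentially on that strip. As a function of $\e^{2\pi\ii z}\in\C\setminus\{0\}$ it thus has at most poles at $0$ and $\infty$, so it is a finite sum $\sum_n c_n\e^{2\pi\ii nz}$. The same estimates give $P(\frac34+\ii t)=o(\e^{2\pi|t|})$ as $t\to\pm\infty$. Therefore $P=c_0$.

It follows that the square integrable solutions form a space of dimension at most one. If $f\ne0$, then $c_0\ne0$. Let $s\nearrow1$ in \eqref{planch}. The right side tends to $2\pi\|g\|^2$, so Fatou's lemma and \eqref{adm} show that $k$ is admissible.

\medskip\noindent\emph{Step 4: existence.}
Let $k$ be admissible. It remains to find one nonzero solution in $L^2(\R_+)$.

Suppose that $\Re k>0$. The operator $T$ on $L^2(]r,\infty[)$ with kernel $\frac1{2k}\e^{-k|x-y|}$ is a right inverse of $-\partial_x^2+k^2$, of norm at most $(|k|\Re k)^{-1}$. Since $V$ tends to $0$ at infinity, $\|TV\|<1$ for large $r$. Then
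\begin{equation}\label{neu}
\tilde v:=(1+TV)^{-1}\e^{-kx}
\end{equation}
is a nonzero solution in $L^2(]r,\infty[)$. Its continuation to $\R_+$ is square integrable by Lemma \ref{rough}.

Suppose that $\Re k=0$. By \eqref{adm} and Plancherel's theorem, the integral
\[
v(x):=\frac1{2\pi\ii}\int_{\Re z=1}F(z)\,x^{\frac12-z}\e^{kx}\dd z
\]
converges in $L^2(\R_+)$ to a nonzero function. For $\varphi\in C_{\rm c}^\infty(\R_+)$, the function $\Phi(z):=\langle x^{-\frac32-z}\e^{kx}|\varphi\rangle$ is entire and decays faster than any power in vertical strips. Using \eqref{rec}, set
\[
Q(z):=(z^2-m^2)F(z)\Phi(z)=\big((2z+1)k-\beta\big)F(z+1)\Phi(z).
\]
Then \eqref{chi}, with $(z,k)$ replaced by $(-z,-k)$, yields
\[
\langle v|(L+k^2)\varphi\rangle=\frac1{2\pi\ii}\int_{\Re z=1}\big(Q(z-1)-Q(z)\big)\dd z.
\]
On $0\le\Re z\le1$ the function $Q$ is holomorphic, by its second expression, and rapidly decaying, by \eqref{stir}. The integral therefore vanishes by Cauchy's theorem, and $(L+k^2)v=0$.
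\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\lambda=-k^2$ with $k$ as in \eqref{sign}. By Proposition \ref{key} and \eqref{ell}, $\lambda$ is an eigenvalue of $H_\phi$ if and only if $k$ is admissible and $pB=qA$, where $(A,B):=(a(v),b(v))$. The eigenspace is then $\C v$. Since $(A,B)\ne(0,0)$ by \eqref{wr}, the condition reads $\kappa=B/A$ or $\nu=A/B$. To find $A$ and $B$ we compare the poles of $F$ with \eqref{poles}.

For generic $m$, the residues at $-m$ and $m$ are
\begin{equation}\label{AB1}
A=\Gamma(-2m)E(-m),\qquad B=\Gamma(2m)E(m).
\end{equation}
For $m=\frac12$, the residue at $\frac12$ is $B$, and $A-kB$ is the residue at $\epsilon=0$ of
\[
F(\epsilon-\tfrac12)=\frac{\Gamma(1+\epsilon)^2}{\epsilon^2(1-\epsilon)}\,(\beta-2k\epsilon)\,E(\tfrac12+\epsilon).
\]
As $\Gamma(1+\epsilon)^2=1-2\gamma\epsilon+O(\epsilon^2)$, we get
\begin{equation}\label{AB2}
A=\beta E'(\tfrac12)+\big(\beta(1-2\gamma)-k\big)E(\tfrac12),\qquad B=E(\tfrac12).
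\end{equation}
For $m=0$ we have $F(z)=z^{-2}\Gamma(1+z)^2E(z)$, so
\begin{equation}\label{AB3}
A=E'(0)-2\gamma E(0),\qquad B=-E(0).
\end{equation}
Finally, $-E'(z)/E(z)$ equals $\psi(\frac12+z-\delta)+\ln(2k)$ if $k\ne0$, and $\ln(-\beta)$ if $k=0$. Taking quotients in \eqref{AB1}--\eqref{AB3} gives the stated conditions.
\end{proof}

\begin{remark}\label{rem1}
The nine formulas of \cite[Thm.~3.1]{DFNR} are recovered by substitution. For $\beta k\ne0$ one has $\psi(1-\delta)+\frac k\beta=\frac12\psi(1-\delta)+\frac12\psi(-\delta)$. In case (ii), $\delta=\pm\ii\frac\beta{2\mu}$ and $\ln(2k)=\ln(2\mu)\mp\ii\frac\pi2$. In case (iii), $\ln(-\beta)=\ln\beta\mp\ii\pi$ when $\pm\Im\sqrt\beta>0$. Theorem \ref{main} also covers $\beta=0$, as well as the eigenvalues for $\kappa=\infty$ and $\nu=\infty$, which the side conditions on $\delta$ in \cite{DFNR} leave out.

There is one discrepancy. Formula 3.(iii) of that theorem contains an extra term $2\ln2$, which should be deleted. As an independent check, for $\beta=-1$ and $m=0$ the decaying zero-energy solution is given by the Macdonald function:
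\[
-2x^{\frac12}K_0(2\sqrt x)=x^{\frac12}(\ln x+2\gamma)+O(x^{\frac32}|\ln x|).
\]
Thus $\nu=2\gamma$, in agreement with Theorem \ref{main}.
\end{remark}

\subsection{Green's functions}\label{sec32}

One formula covers all three families, the doubly degenerate parameters included.

\begin{theorem}\label{green}
Let $\Re k>0$ and $\phi=pu_1+qu_2\ne0$. Let $A,B$ be given by \eqref{AB1}--\eqref{AB3}, and let $u$ be the solution of $(L+k^2)u=0$ with boundary values $(p,q)$. If $qA\ne pB$, then $-k^2\notin\sigma(H_\phi)$ and $(H_\phi+k^2)^{-1}$ has the kernel
\begin{equation}\label{ker}
R_\phi(-k^2;x,y)=\frac{u(\min\{x,y\})\,v(\max\{x,y\})}{w\,(qA-pB)}.
\end{equation}
Moreover, $\sigma(H_\phi)\setminus[0,\infty[$ consists of eigenvalues and is discrete in $\C\setminus[0,\infty[$.
\end{theorem}

\begin{proof}
Take $r$ and $T$ as in \eqref{neu}. For $h\in L^2(\R_+)$, let $Sh$ be the solution $f$ of $(L+k^2)f=h$ which equals $(1+TV)^{-1}Th$ on $]r,\infty[$. There $f=T(h-Vf)$, so $f(r)$ and $f'(r)$ are bounded functionals of $h$. Variation of constants on $]0,r[$ and Lemma \ref{rough} then show that $S$ is bounded on $L^2(\R_+)$, and hence also as a map into $\Dom(L^{\max})$. The kernel of $L^{\max}+k^2$ is $\C v$, and $\ell(v)\ne0$. Therefore $H_\phi+k^2$ has the bounded inverse
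\begin{equation}\label{res}
h\mapsto Sh-\frac{\ell(Sh)}{\ell(v)}\,v.
\end{equation}
By \eqref{wr}, the denominator in \eqref{ker} is $\Wr(v,u)$. Applied to $h\in C_{\rm c}(\R_+)$, the kernel \eqref{ker} thus gives a solution of $(L+k^2)f=h$ which is a multiple of $u$ near $0$ and of $v$ near $\infty$. This solution lies in $\Dom(H_\phi)$, so it equals \eqref{res}.

The function $qA-pB$ is holomorphic in $k$. It does not vanish identically, because the right sides in Theorem \ref{main} are not constant: as $k\to+\infty$ they behave like $ck^{-2m}$ with $c\ne0$, like $-k$, and like $\ln k$. This proves the last assertion.
\end{proof}

\subsection{Holomorphic families of closed operators}\label{sec33}

A family of closed operators with nonempty resolvent sets is \emph{holomorphic} if, near each value of the parameters, its resolvent at some fixed point exists and is holomorphic in norm.

\begin{proposition}\label{hol}
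Let $\phi$ be a nonzero solution of $L_{\beta,m^2}\phi=0$. If $\beta\in\C$, $m\in\Pi$, $\phi(1)$ and $\phi'(1)$ depend holomorphically on some parameters, then so does $H_\phi$.
\end{proposition}

\begin{proof}
Fix a value of the parameters, and choose $k$ with $\Re k>0$ and $\ell(v)\ne0$. The same $r$ can be used in \eqref{neu} for all nearby parameters. Solutions with holomorphic Cauchy data are pointwise holomorphic and, by Lemma \ref{rough}, locally bounded in $L^2(]0,r[)$. Hence they are holomorphic with values in this space. Together with the Neumann series for $(1+TV)^{-1}$, this shows that $\tilde v\in L^2(\R_+)$ and $S$ are holomorphic. For $\zeta$ supported in $[0,r[$, so are $\zeta\phi$ and $(L+k^2)(\zeta\phi)$. By \eqref{lag},
\[
\ell(f)=\langle\zeta\phi|(L+k^2)f\rangle-\langle(L+k^2)(\zeta\phi)|f\rangle .
\]
Thus $\ell\circ S$ and $\ell(\tilde v)$ are holomorphic. Now use \eqref{res}, with $v$ replaced by its multiple $\tilde v$.
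\end{proof}

\begin{theorem}\label{holo}
\begin{enumerate}
\item[(i)] The families $H^\nu_{\beta,0}$ and $H^\nu_{\beta,\frac12}$ are holomorphic in $(\beta,\nu)\in\C\times(\C\cup\{\infty\})$.
\item[(ii)] The family $H_{\beta,m,\kappa}$ is holomorphic on $\C\times\Pi\times(\C\cup\{\infty\})$ outside
\[
\Sigma:=\big\{\beta=0,\ m=\pm\tfrac12\big\}\cup\big\{(m,\kappa)=(0,-1),\ (\tfrac12,0)\text{ or }(-\tfrac12,\infty)\big\}.
\]
At no point of $\Sigma$ does it have a limit in the resolvent sense.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the charts $p=1$ and $q=1$ of the Riemann sphere, and apply Proposition \ref{hol}. For (i) take $\phi=pj_{\beta,m}+qy_{\beta,m}$. For (ii) and $m\ne\pm\frac12$ take $\phi=pj_{\beta,m}+qj_{\beta,-m}$. At $m=0$ this equals $(p+q)j_{\beta,0}$, which defines $H^\infty_{\beta,0}$ unless $\kappa=-1$. Near $m=\frac12$ take $(1-2m)\phi$ instead. At $m=\frac12$ this equals $-q\beta j_{\beta,\frac12}$, which defines $H^\infty_{\beta,\frac12}$ unless $\beta=0$ or $\kappa=0$. The case $m=-\frac12$ follows by symmetry, here and below.

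Now fix $\nu\in\C$ and add $\nu j_{\beta,m}$ to the two solutions \eqref{ym}. We obtain the blown-up families of \cite[Sec.~3.4]{DFNR}. By Proposition \ref{hol} they are holomorphic near $m=0$ and $m=\frac12$, where they equal $H^\nu_{\beta,0}$ and $H^\nu_{\beta,\frac12}$. For generic $m$ they equal $H_{\beta,m,\kappa}$ with, respectively,
\begin{equation}\label{blow}
\frac1\kappa=-1-2m\nu\qquad\text{and}\qquad\frac1\kappa=\nu+\frac\beta{1-2m}.
\end{equation}
Every point $(\beta_0,m_0,\kappa_0)\in\Sigma$ with $m_0\in\{0,\frac12\}$ is a limit of such parameters as $m\nearrow m_0$. Indeed, if $m_0=0$, take $\beta=\beta_0$. If $m_0=\frac12$, take $\beta=(1-2m)(\kappa_0^{-1}-\nu)$ when $\kappa_0\ne0$, and $\beta=\beta_0+\sqrt{1-2m}$ when $\kappa_0=0$. Along these paths $H_{\beta,m,\kappa}$ tends to $H^\nu_{\beta_0,m_0}$. Since $\nu$ is arbitrary, there is no limit.
\end{proof}

\begin{remark}\label{rem2}
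The points with $\beta\ne0$ and $(m,\kappa)=(\frac12,0)$ or $(-\frac12,\infty)$ are missing from the exceptional set in \cite[Thm.~3.10(i)]{DFNR}. The second relation in \eqref{blow} shows that they must be included. They go unnoticed if $\kappa$ is kept fixed.
\end{remark}

\appendix
\section{Relation with Whittaker functions}

This appendix only translates notation and is not used above. In \cite{DFNR}, $\mathcal K_{\delta,m}$ and $\Gamma(1+2m)\mathcal I_{\delta,m}$ are the classical Whittaker functions $W_{\delta,m}$ and $M_{\delta,m}$. Let $\Re k>0$, and let $u^0$ be the solution with boundary values $(1,0)$. By \cite[7.621.11]{GR} and the power series of $M_{\delta,m}$, our normalizations are
\[
v(x)=(2k)^{-\frac12}\mathcal K_{\delta,m}(2kx),\qquad
u^0(x)=\Gamma(1+2m)(2k)^{-\frac12-m}\mathcal I_{\delta,m}(2kx).
\]
If $B\ne0$, then $u=\frac qBv+\big(p-\frac{qA}B\big)u^0$, and \eqref{ker} becomes
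\[
R_\phi(-k^2;x,y)=R_{u_1}(-k^2;x,y)+\frac{q\,v(x)v(y)}{wB\,(qA-pB)}.
\]
Inserting \eqref{AB1}--\eqref{AB3} gives the three formulas of \cite[Thm.~3.7]{DFNR}. The doubly degenerate case \cite[Prop.~3.8]{DFNR} is the case $m\in\{0,\frac12\}$, $B=0$ of \eqref{ker}.

\begin{thebibliography}{DFNR}

\bibitem[BGTV]{BGTV} M.~C. Baldiotti, D.~M. Gitman, I.~V. Tyutin, B.~L. Voronov, \emph{Self-adjoint extensions and spectral analysis in the generalized Kratzer problem}, arXiv:1009.4903.

\bibitem[BDG]{BDG} L. Bruneau, J. Derezi\'nski, V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011), 547--590.

\bibitem[DF]{DF} J. Derezi\'nski, J. Faupin, \emph{Perturbed Bessel operators}, arXiv:2111.04109.

\bibitem[DFNR]{DFNR} J. Derezi\'nski, J. Faupin, Q.~N. Nguyen, S. Richard, \emph{On radial Schr\"odinger operators with a Coulomb potential: general boundary conditions}, Adv. Oper. Theory 5 (2020), 1132--1192; arXiv:2001.10598.

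\bibitem[DG]{DG} J. Derezi\'nski, V. Georgescu, \emph{One-dimensional Schr\"odinger operators with complex potentials}, Ann. Henri Poincar\'e 21 (2020), 1947--2008.

\bibitem[DL]{DL} J. Derezi\'nski, J. Lee, \emph{Exactly solvable Schr\"odinger operators related to the confluent equation}, arXiv:2409.14994.

\bibitem[DR1]{DR1} J. Derezi\'nski, S. Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, Ann. Henri Poincar\'e 18 (2017), 869--928.

\bibitem[DR2]{DR2} J. Derezi\'nski, S. Richard, \emph{On radial Schr\"odinger operators with a Coulomb potential}, Ann. Henri Poincar\'e 19 (2018), 2869--2917.

\bibitem[DST]{DST} P. Duclos, P. \v{S}\v{t}ov\'{\i}\v{c}ek, M. Tu\v{s}ek, \emph{On the two-dimensional Coulomb-like potential with a central point interaction}, arXiv:1006.5952.

\bibitem[GaM]{GaM} M. Gallone, A. Michelangeli, \emph{Hydrogenoid spectra with central perturbations}, arXiv:1807.01933.

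\bibitem[GiM]{GiM} J.~B. Gil, G.~A. Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. 125 (2003), 357--408.

\bibitem[GR]{GR} I.~S. Gradshteyn, I.~M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[Le]{Le} M. Lesch, \emph{Operators of Fuchs Type, Conical Singularities, and Asymptotic Methods}, Teubner, 1997.

\bibitem[Re]{Re} R. Remmert, \emph{Wielandt's theorem about the $\Gamma$-function}, Amer. Math. Monthly 103 (1996), 214--220.

\bibitem[WW]{WW} E.~T. Whittaker, G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
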